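\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A direct proof of scalar field inference with outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchet, Chazal, Dey, Fan, Oudot and Wang showed that a nested pair of Rips complexes approximates the persistent homology of a Lipschitz function on a submanifold of $\R^d$, even when the sample has outliers in both its positions and its values. Their proof is a reduction to an earlier inference theorem, which rests on geodesic convexity, \v Cech complexes and the persistent nerve lemma.

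We give a short proof that uses none of these. The interleaving is induced by two explicit maps, a projected mean and a partition of unity, and is checked with two straight-line homotopies. The constants improve as well. The published statement omits a necessary bound on the scale in terms of the reach. Our proof covers a range of scales that strictly contains the one in which the original proof is valid.
\end{abstract}

\section{Introduction}

A fleet of buoys reports the temperature of the sea, each buoy attaching its own coordinates. Some thermometers are broken, and some position fixes are far off. The main hot and cold regions should still be visible in the data. How much machinery does it take to prove this?

In mathematical terms, a Lipschitz function $f$ on a manifold $\M\subset\R^d$ is observed on a finite set $P$, and we want the persistent homology of its sub-level sets. The algorithm of Buchet et al.~\cite{BCDFOW} discards isolated points, replaces each remaining value by a robust local estimate, and filters two nested Rips complexes $R_\delta\subseteq R_{\delta'}$ by the new values. Their main result \cite[Theorem~5.1]{BCDFOW} says that the image of the first filtration in the second, in homology, is interleaved with the persistent homology of $f$.

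\paragraph*{Contributions.}
We prove this result (Theorem~\ref{thm:main}) by comparing the manifold directly with the two finite complexes that the algorithm builds.
\begin{enumerate}
\item A point of $R_{\delta'}$ is a system of weights on nearby samples. We send it to $\M$ by averaging and projecting.
\item A point of $\M$ is sent to $R_\delta$ by putting weights on the samples near it.
\item Neither composition moves a point far, so linear interpolation deforms each of them to an inclusion. The gap between $\delta$ and $\delta'$ provides the room for this.
\end{enumerate}
There is no intermediate filtration, and both kinds of noise are absorbed in one interleaving. From topology we use only that homotopic maps agree in homology. From geometry we quote two standard inequalities about the reach. The original proof also needs inequalities of these two kinds, and here the second one serves only to improve the constants.

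The statement printed in~\cite{BCDFOW} needs a correction. It bounds $\delta'$ only by the convexity radius of $\M$, and in that form it is false. Its proof tacitly assumes $\delta'\le\frac12(\rho-w)$, where $\rho$ is the reach and $w$ bounds the distance from the retained points to $\M$. We assume only $\delta'<\sqrt2\,(\rho-w)$, and nothing about the convexity radius. The printed constant also requires the Rips parameter to be read as a diameter. Appendix~\ref{app:examples} gives counterexamples for both points. Appendix~\ref{app:large}, which the main proof does not use, treats still larger scales.

\paragraph*{Related work.}
The topological part of the proof in~\cite{BCDFOW} is delegated to a theorem of Chazal, Guibas, Oudot and Skraba~\cite{CGOS}. That argument compares the sub-level sets with unions of convex geodesic balls, passes to \v Cech complexes by the persistent nerve lemma~\cite{CO}, and extracts the image module from a chain of \v Cech and Rips inclusions. Buchet et al.\ add a change of metric and a further interleaving for the function values. Andr\'e, Li, Loiseaux and Oudot~\cite{ALLO} give a cleaner, diagrammatic form of the argument of~\cite{CGOS}, with the same ingredients.

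Oudot and Waas~\cite{OW} avoid \v Cech complexes, and reach the stronger conclusion that a single Rips filtration suffices under suitable bounds. Their results include subsets of $\R^d$ with positive reach. They go through the infinite Rips complex of the whole space and its metric thickening, and through a stability theorem proved with subdivisions and shrinking transformations. For a nested pair, these steps can all be skipped.

Neither of our two maps is new. The projected mean, together with a linear homotopy, was used by Adams and Mirth~\cite{AM} for metric thickenings and appears again in~\cite[Section~8]{OW}. It is a Euclidean counterpart of Hausmann's map~\cite{Hau}. The other map is the classical map from a space to the nerve of a cover~\cite[Section~4.G]{Hat}, although we never need the cover to be good. Our two short computations are the usual ones behind the inequalities of Cantelli and of Jung. Our contribution is the observation that these two maps already form the required interleaving.

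\section{Preliminaries for the Direct Argument}\label{sec:prelim}

\paragraph*{The manifold and its reach.}
Let $\M\subset\R^d$ be a compact smooth manifold with reach $\rho\in(0,\infty)$. Thus each point $x$ with $d(x,\M)<\rho$ has a unique nearest point $\pi(x)\in\M$. We write $|x-y|$ for the Euclidean distance and $d_\M$ for the geodesic distance. The function $f:\M\to\R$ is $c$-Lipschitz for $d_\M$.

\begin{theorem}[Theorem 4.8(8) of \cite{Fed}]\label{thm:fed}
If $x$ and $y$ are within distance $h<\rho$ of $\M$, then $|\pi(x)-\pi(y)|\le\frac{\rho}{\rho-h}|x-y|$. In particular, $\pi$ is continuous on $\{x: d(x,\M)<\rho\}$.
\end{theorem}

\begin{theorem}[Theorem 1 of \cite{BLW}]\label{thm:blw}
If $x,y\in\M$ and $|x-y|<2\rho$, then $d_\M(x,y)\le 2\rho\arcsin\frac{|x-y|}{2\rho}$.
\end{theorem}

The ratio $\arcsin(u)/u$ is increasing and is less than $9/8$ at $u=1/\sqrt2$. Hence
\begin{equation}\label{eq:lip}
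|f(x)-f(y)|\le\tfrac98\,c\,|x-y|\qquad\text{for } x,y\in\M \text{ with } |x-y|\le\sqrt2\,\rho .
\end{equation}

\paragraph*{Persistent homology.}
We use singular homology over a field. Put $F_\alpha=f^{-1}((-\infty,\alpha])$, and let $H_*(f)$ be the persistence module formed by the spaces $H_*(F_\alpha)$ and the maps induced by inclusion. Two persistence modules $U,V$ are \emph{$e$-interleaved} if there are linear maps $U_\alpha\to V_{\alpha+e}$ and $V_\alpha\to U_{\alpha+e}$ that commute with the structure maps, and whose compositions are the structure maps $U_\alpha\to U_{\alpha+2e}$ and $V_\alpha\to V_{\alpha+2e}$. They are then $e'$-interleaved for all $e'\ge e$. If they are q-tame, as ours are, their persistence diagrams are within bottleneck distance $e$~\cite{CDGO}.

\paragraph*{Rips complexes.}
For a finite set $X\subset\R^d$, the simplices of $R_\delta(X)$ are the non-empty subsets of diameter at most $\delta$. (Our proof is the same if one requires diameter less than $\delta$.) As a space, $R_\delta(X)\subset\R^X$ consists of the probability vectors $t=(t_p)_{p\in X}$ whose support is a simplex.

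\section{Functional Noise}\label{sec:func}

Let $P\subset\R^d$ be finite, with observed values $\tilde f:P\to\R$. Fix $s\ge0$ and integers $k,k'$ with $k/2<k'\le k$. The functional sampling condition of~\cite{BCDFOW} at a point $p$ with $d(p,\M)<\rho$ is:
\begin{equation}\label{eq:func}
\text{at least $k'$ of the $k$ points $q\in P$ nearest to $p$ satisfy } |\tilde f(q)-f(\pi(p))|\le s .
\end{equation}
There are two estimators $\hat f(p)$. The \emph{$k$-median} is a median of $\tilde f$ over these $k$ neighbours. The \emph{disparity} estimator selects a set $Y$ of $k'$ neighbours on which $\tilde f$ has the least variance, and returns the mean of $\tilde f$ over $Y$.

\begin{lemma}\label{lem:func}
Under \eqref{eq:func} we have $|\hat f(p)-f(\pi(p))|\le\xi s$, where $\xi=1$ for the $k$-median and $\xi=1+\sqrt{\frac{k-k'}{2k'-k}}$ for the disparity estimator.
\end{lemma}

\begin{proof}
Let $J$ be the closed interval of radius $s$ about $f(\pi(p))$, and call a neighbour good if its value lies in $J$. More than half of the neighbours are good, so the median lies in $J$.

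On any $k'$ good neighbours the variance is at most $s^2$, so the same holds on $Y$. Let $A$ be the set of good points of $Y$. Then $|Y\setminus A|\le k-k'$ and $|A|\ge 2k'-k>0$. Put $\theta=|A|/k'$, and let $y\in J$ be the mean of $\tilde f$ over $A$. For the uniform distribution on $Y$, the indicator of $A$ has variance $\theta(1-\theta)$, and its covariance with $\tilde f$ is $\theta\,(y-\hat f(p))$. By Cauchy--Schwarz,
\[
|y-\hat f(p)|\le s\sqrt{\frac{1-\theta}{\theta}}\le s\sqrt{\frac{k-k'}{2k'-k}} .\qedhere
\]
\end{proof}

\section{Geometric Noise}\label{sec:geom}

\subsection{Sampling condition}

Let $b_l(x)$ be the least radius of a closed ball about $x$ that contains at least $l|P|$ points of $P$. For a mass $m\in(0,1]$, the \emph{distance to the empirical measure}~\cite{CCM} is
\[
d_m(x)=\Big(\frac1m\int_0^m b_l(x)^2\,dl\Big)^{1/2}.
\]
Each $b_l$ with $l>0$ is $1$-Lipschitz and at least $d(\cdot,P)$, so the same is true of $d_m$. For $\eps>0$, the set $P$ is an \emph{$(\eps,r)$-sample} of $\M$~\cite{BCDFOW} if
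\begin{equation}\label{eq:geom}
d_m\le\eps \text{ on }\M,\qquad\text{and}\qquad d(x,\M)\le d_m(x)+\eps \text{ whenever } d_m(x)\le r .
\end{equation}
As in~\cite[Section~4.2]{BCDFOW}, we fix a threshold $\eta$ with $2\eps\le\eta\le r$ and $\eta+\eps<\rho$. We set
\[
L=\{p\in P: d_m(p)\le\eta\},\qquad w=\eta+\eps,\qquad \kappa=\frac{\rho}{\rho-w}.
\]

\begin{lemma}\label{lem:geom}
Under \eqref{eq:geom}, each point of $L$ is within $w$ of $\M$, and each point of $\M$ is within $\eps$ of $L$. The projection $\pi$ is $\kappa$-Lipschitz on $L\cup\M$.
\end{lemma}

\begin{proof}
The first claim is the second half of \eqref{eq:geom}, and the last claim follows from it by Theorem~\ref{thm:fed}. If $p\in P$ is nearest to $x\in\M$, then $|x-p|\le d_m(x)\le\eps$. So $d_m(p)\le2\eps\le\eta$ and $p\in L$.
\end{proof}

\subsection{Projected means}

The \emph{projected mean} of a probability vector $t$ on a finite set $S\subset L\cup\M$ is
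\[
\Phi(t)=\pi\Big(\sum_{p\in S}t_p\,\pi(p)\Big).
\]

\begin{lemma}\label{lem:mean}
Suppose that $S$ has diameter at most $D$, where $\kappa D<\sqrt2\,\rho$. Then the sum above is at distance less than $\rho$ from $\M$, so that $\Phi(t)$ is defined, and $|\Phi(t)-\pi(p)|\le\kappa D$ for some $p\in S$.
\end{lemma}

\begin{proof}
Put $z=\sum_p t_p\pi(p)$ and $v=\sum_p t_p|\pi(p)-z|^2$. Expanding the squares gives
\begin{equation}\label{eq:var}
\sum_p t_p|\pi(p)-y|^2=v+|z-y|^2\qquad\text{for all }y\in\R^d .
\end{equation}
Take $y=\pi(q)$ and average over $q$ with the weights $t_q$. This gives
\[
2v=\sum_{p,q}t_pt_q|\pi(p)-\pi(q)|^2\le(\kappa D)^2 .
\]
Hence $d(z,\M)^2\le v<\rho^2$. Now take $y=\pi(z)$. The right side of \eqref{eq:var} is at most $2v\le(\kappa D)^2$, and therefore so is one of the squares averaged on the left.
\end{proof}

\section{Inference under Both Kinds of Noise}\label{sec:main}

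The algorithm of~\cite{BCDFOW} computes $L$, computes $\hat f$ on $L$, and forms the sets $\hat L_\alpha=\{p\in L:\hat f(p)\le\alpha\}$. Its output is the persistence module $I$ given by
\[
I_\alpha=\operatorname{Im}\big(H_*(R_\delta(\hat L_\alpha))\to H_*(R_{\delta'}(\hat L_\alpha))\big),
\]
with all maps induced by inclusion.

\begin{theorem}\label{thm:main}
Let $\M\subset\R^d$ be a compact smooth manifold of reach $\rho$, and let $f:\M\to\R$ be $c$-Lipschitz. Let $P$ be an $(\eps,r)$-sample of $\M$, let $2\eps\le\eta\le r$ with $w=\eta+\eps<\rho$, and suppose that \eqref{eq:func} holds at each point of $L$. If
\[
\delta>2\eps\qquad\text{and}\qquad w+\big(\kappa+\tfrac32\big)\delta\ \le\ \delta'\ <\ \sqrt2\,(\rho-w),
\]
then $H_*(f)$ and $I$ are $\big(\frac98c\kappa\delta'+\xi s\big)$-interleaved, with $\xi$ as in Lemma~\ref{lem:func}.
\end{theorem}

\begin{proof}
Put $a=\frac98c\kappa\delta'$ and $e=a+\xi s$. Note that $\delta<\delta'$ and $\kappa\delta'<\sqrt2\,\rho$. By \eqref{eq:lip},
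\begin{equation}\label{eq:osc}
|f(x)-f(y)|\le a\qquad\text{for }x,y\in\M\text{ with }|x-y|\le\kappa\delta' .
\end{equation}

\emph{Step 1: from the complex to the manifold.}
By Lemma~\ref{lem:mean}, the projected mean is a continuous map $\Phi:R_{\delta'}(L)\to\M$, and $\Phi(t)$ is within $\kappa\delta'$ of $\pi(p)$ for some $p$ in the support of $t$. By \eqref{eq:osc} and Lemma~\ref{lem:func}, $f(\Phi(t))\le f(\pi(p))+a\le\hat f(p)+e$. Thus
\[
\Phi\big(R_{\delta'}(\hat L_\alpha)\big)\subseteq F_{\alpha+e}.
\]

\emph{Step 2: from the manifold to the complex.}
For $x\in\M$, let $N(x)=\{p\in L:|x-p|<\delta/2\}$. This set is non-empty by Lemma~\ref{lem:geom}, and $N(x)\cup\{x\}$ has diameter less than $\delta$. So
\[
\Psi(x)_p=\frac{\max(0,\ \delta/2-|x-p|)}{\sum_{q\in L}\max(0,\ \delta/2-|x-q|)}
\]
defines a continuous map $\Psi:\M\to R_\delta(L)$, and $\Psi(x)$ has support $N(x)$. If $x\in F_\alpha$ and $p\in N(x)$, then $|\pi(p)-x|\le\kappa\delta/2$. Hence $\pi(p)\in F_{\alpha+a}$ by \eqref{eq:osc}, and $\hat f(p)\le\alpha+e$. Thus
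\[
\Psi(F_\alpha)\subseteq R_\delta(\hat L_{\alpha+e}).
\]

\emph{Step 3: the map $\Phi\Psi:F_\alpha\to F_{\alpha+2e}$ is homotopic to the inclusion.}
For $x\in F_\alpha$ and $u\in[0,1]$, let
\[
h(x,u)=\pi\Big((1-u)\,x+u\sum_{p}\Psi(x)_p\,\pi(p)\Big).
\]
This is a projected mean on $N(x)\cup\{x\}$, a set that $\pi$ maps into $F_{\alpha+a}$ by Step~2. By Lemma~\ref{lem:mean}, $h$ is defined and continuous, and $h(x,u)$ is within $\kappa\delta$ of a point of $F_{\alpha+a}$. By \eqref{eq:osc}, it lies in $F_{\alpha+2a}\subseteq F_{\alpha+2e}$. Finally, $h(x,0)=x$ and $h(x,1)=\Phi\Psi(x)$.

\emph{Step 4: the map $\Psi\Phi:R_\delta(\hat L_\alpha)\to R_{\delta'}(\hat L_{\alpha+2e})$ is homotopic to the inclusion.}
Let $t\in R_\delta(\hat L_\alpha)$ have support $\sigma$, and let $x=\Phi(t)$. Lemma~\ref{lem:mean} gives $p_0\in\sigma$ with $|\pi(p_0)-x|\le\kappa\delta$. For $p\in\sigma$ and $q\in N(x)$,
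\[
|p-q|\le|p-p_0|+|p_0-\pi(p_0)|+|\pi(p_0)-x|+|x-q|<\delta+w+\kappa\delta+\tfrac\delta2\le\delta' .
\]
Also $N(x)\subseteq\hat L_{\alpha+2e}$ by Steps~1 and~2. So $\sigma\cup N(x)$ is a simplex of $R_{\delta'}(\hat L_{\alpha+2e})$, and $(1-u)\,t+u\,\Psi\Phi(t)$ is the required homotopy.

\emph{Conclusion.}
By Step~1, $\Phi_*$ restricts to a map $I_\alpha\to H_*(F_{\alpha+e})$. By Step~2, $\Psi$ followed by the inclusion $R_\delta\subseteq R_{\delta'}$ induces a map $H_*(F_\alpha)\to I_{\alpha+e}$. Both families commute with the structure maps, because $\Phi$ and $\Psi$ do not depend on $\alpha$. The composition $H_*(F_\alpha)\to H_*(F_{\alpha+2e})$ is the structure map by Step~3. Every class in $I_\alpha$ is represented by a cycle in $R_\delta(\hat L_\alpha)$, so the composition $I_\alpha\to I_{\alpha+2e}$ is the structure map by Step~4.
\end{proof}

\paragraph*{Recovering the original statement.}
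In our notation, \cite[Theorem~5.1]{BCDFOW} assumes in addition that $\eps\le\rho/6$ and $r>2\eps$. With $\varrho$ the strong convexity radius of $\M$, it takes
\begin{equation}\label{eq:oldrange}
2\eta+6\eps\le\delta\le\frac\varrho2,\qquad 2w+\frac83\kappa\delta\le\delta'\le\frac{3\varrho}{4\kappa},
\end{equation}
and asserts an interleaving with parameter
\begin{equation}\label{eq:oldbound}
\frac43c\kappa\delta'+\xi's,\qquad \xi'=1\ \text{(median)},\quad \xi'=1+2\sqrt{\frac{k-k'}{2k'-k}}\ \text{(disparity)}.
\end{equation}
The lower bounds in \eqref{eq:oldrange} imply ours, since $\kappa\ge1$, and \eqref{eq:oldbound} is at least our parameter. As for the upper bound, the original proof needs \cite[Proposition~4.3]{BCDFOW} for the edges of $R_{\delta'}(L)$, and that proposition covers only lengths up to $\frac12(\rho-w)$. Theorem~\ref{thm:main} therefore gives the original conclusion at all the scales for which it was established, and up to a scale $2\sqrt2$ times larger.

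In the original range $\delta'\le\frac12(\rho-w)$, even Theorem~\ref{thm:blw} can be dropped. A chord of $\M$ of length at most $\kappa\delta'\le\rho/2$ stays within $\rho/4$ of $\M$. By Theorem~\ref{thm:fed}, its projection is at most $\frac43$ times as long. This gives \eqref{eq:osc} with $a=\frac43c\kappa\delta'$, and the same proof then yields \eqref{eq:oldbound}.

\appendix

\section{Counterexamples to the literal form of the original statement}\label{app:examples}

In both examples $c=1$, $\eps=10^{-3}$, $\eta=2\eps$ and $\delta=10\eps$. The set $P\subset\M$ is finite and $\eps$-dense, and $\tilde f=f|_P$. We take $m=1/|P|$, so that $d_m=d(\cdot,P)$. Then $P$ is an $(\eps,\infty)$-sample and $L=P$. We take $k=k'=1$, so that $\hat f=f|_P$ and $\xi'=1$. With $s=5\eps$, condition \eqref{eq:func} holds at every $p\in\R^d$ with $d_m(p)\le\eta$, by \eqref{eq:lip}, because the sample nearest to $p$ is within $4\eps$ of $\pi(p)$.

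\paragraph*{The scale must be bounded in terms of the reach.}
Let $\M$ be a smooth, closed, dumbbell-shaped plane curve of reach $1$, whose neck consists of two parallel segments of length $100$ facing each other at distance $2$. Its convexity radius is a quarter of its length, so $\varrho\ge50$. Let $x,y$ be the midpoints of the segments, and let $f$ be the geodesic distance to $\{x,y\}$. Choose $P$ to contain $x$ and $y$, with consecutive points at most $\eps$ apart. The value $\delta'=2$ satisfies \eqref{eq:oldrange}, and \eqref{eq:oldbound} is less than $3$.

The map $H_0(F_0)\to H_0(F_6)$ has rank $2$, and a $3$-interleaving would factor it through $I_3$. But $R_2(\hat L_3)$ is connected, since it contains the edge $xy$. So there is no such interleaving. Letting $\eps\to0$ shows that no hypothesis $\delta'\le C(\rho-w)$ with $C>2$ suffices.

\paragraph*{The Rips parameter must be a diameter.}
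The theorem of~\cite{CGOS} invoked in~\cite{BCDFOW} parametrizes Rips complexes by diameter, as we do. The text of~\cite{BCDFOW}, however, gives $R_\delta$ edges of length up to $2\delta$. For that convention, one applies Theorem~\ref{thm:main} to $(2\delta,2\delta')$ and obtains the coefficient $\frac94$, where the original argument gives $\frac83$. We show that the coefficient $\frac43$ is false for that convention, even at small scales.

Let $\M\subset\R^{21}$ be a compact smooth hypersurface with $\rho,\varrho\ge10$ that contains the ball $B$ of radius $10$ about the origin of $\R^{20}\times\{0\}$. A large dilate of any such hypersurface with a flat piece will do. Let $f(x)=\min(3,\big||x|-3\big|)$ on $B$, and let $f=3$ elsewhere. For $0\le\alpha<3$, the set $F_\alpha$ is the shell $3-\alpha\le|x|\le3+\alpha$ in $B$. Choose $P$ so that $Q=P\cap F_2$ is $\eps$-dense in $F_2$ and contains the vertex set $V$ of a regular simplex inscribed in the unit sphere of $\R^{20}$. The edges of this simplex have length $\sqrt{2.1}<1.45$.

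The value $\delta'=0.725$ satisfies \eqref{eq:oldrange}, and \eqref{eq:oldbound} is a number $e<1$. An $e$-interleaving would factor the non-zero map $H_{19}(F_0)\to H_{19}(F_{2+e})$ through the image of
\[
H_{19}(R_{0.02}(Q))\to H_{19}(R_{1.45}(Q)),
\]
where the subscripts are diameters. We check that this image is zero.

For $0\le j\le400$, let $\pi_j$ be the nearest-point projection of $\R^{20}$ onto the ball of radius $5-j/100$. It is $1$-Lipschitz and maps $F_2$ to itself. For $p\in Q$, let $g_j(p)$ be a point of $Q$ nearest to $\pi_j(p)$, so that $g_0$ is the identity. Since the points of $V$ sum to zero, we can choose $g_{401}(p)\in V$ whose inner product with $p$ is non-negative. Then $|g_{401}(p)-\pi_{400}(p)|\le\sqrt2$.

If $\sigma\subseteq Q$ has diameter at most $0.02$, then $g_j(\sigma)\cup g_{j+1}(\sigma)$ has diameter at most $0.032$ for $j<400$, and at most $\max(\sqrt2+0.021,\sqrt{2.1})<1.45$ for $j=400$. So consecutive maps $g_j:R_{0.02}(Q)\to R_{1.45}(Q)$ are simplicial and linearly homotopic. The first is the inclusion and the last lands in the simplex $V$. Hence the inclusion is null-homotopic.

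\section{Larger scales under the convexity hypothesis}\label{app:large}

If one keeps the hypothesis on $\varrho$, the four steps of Section~\ref{sec:main} apply almost up to the threshold $2(\rho-w)$ of Appendix~\ref{app:examples}. Only the map $\Phi$ changes. We make no claim for the constants between $1.9$ and $2$.

\begin{proposition}
In Theorem~\ref{thm:main}, replace the conditions on $\delta$ and $\delta'$ by \eqref{eq:oldrange} and $\delta'\le1.9\,(\rho-w)$. Then $H_*(f)$ and $I$ are interleaved with the parameter \eqref{eq:oldbound}.
\end{proposition}

\begin{proof}
Put $\lambda=1.32\,\kappa$, so that $\lambda\delta'<\varrho$, and put $a=c\lambda\delta'$ and $e=a+\xi s$. Since $\arcsin(0.95)/0.95<1.32$, Lemma~\ref{lem:geom} and Theorem~\ref{thm:blw} give
\begin{equation}\label{eq:dist}
d_\M(\pi(p),\pi(q))\le\lambda|p-q|\qquad\text{for }p,q\in L\cup\M\text{ with }|p-q|\le\delta' .
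\end{equation}
Call a closed geodesic ball small if its radius is less than $\varrho$. We use the standard property of the convexity radius: two points of a small ball are joined by a unique minimizing geodesic, which stays in the ball and depends continuously on its endpoints.

Following Hausmann~\cite{Hau}, order $L$ and define $\Phi:R_{\delta'}(L)\to\M$ by induction on skeleta, starting from $\Phi=\pi$ on the vertices. If $p$ is the last vertex of a simplex $\sigma$ and $t$ lies in the opposite face, send the segment from $t$ to $p$ at constant speed to the minimizing geodesic from $\Phi(t)$ to $\pi(p)$. By \eqref{eq:dist}, $\pi(\sigma)$ lies in the small ball of radius $\lambda\operatorname{diam}\sigma$ about any one of its points. By induction, $\Phi$ is well defined and continuous, and it maps $\sigma$ into every small ball that contains $\pi(\sigma)$. In particular,
\[
d_\M(\Phi(t),\pi(p))\le\lambda\operatorname{diam}\sigma\qquad\text{for all $t$ supported on $\sigma$ and all }p\in\sigma .
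\]

This gives Step~1, and \eqref{eq:dist} gives Step~2 with the same $\Psi$. For Step~3, the ball of radius $\lambda\delta/2$ about $x\in F_\alpha$ contains $\pi(N(x))$, and hence $\Phi\Psi(x)$. The geodesics from $x$ to $\Phi\Psi(x)$ then form a homotopy within $F_{\alpha+a}$. In Step~4 the estimate becomes $|p-q|<w+\lambda\delta+\delta/2\le\delta'$. The conclusion is unchanged, and $e$ is at most \eqref{eq:oldbound}.
\end{proof}

\end{document}
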